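\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Asymptotic behaviour of non-symmetric solutions of the heat equation
in the hyperbolic space:\\ a short proof of the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cañizo, Gárriz and Marín have shown by an entropy method that integrable
solutions of the heat equation in $\Hd$ approach in $L^1$ the heat kernel
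multiplied by a function of the direction, at the rate $t^{-1/2}$ when the
initial datum has an exponential moment uniformly in the direction. We give a
short and elementary proof. Duhamel's formula on the real line replaces the
heat kernel by a Gaussian profile, and the triangle inequality controls the
effect of moving the centre of this profile. The resulting estimate holds for
all positive times and all integrable data, has constants independent of the
dimension, and gives the rate $t^{-1/2}$ as soon as the first moment is finite.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the large-time behaviour of the solution of
\begin{equation}\label{eq:heat}
\begin{cases}
u_t=\Delta_{\Hd}u, & x\in\Hd,\ t>0,\\
u(0,\cdot)=u_0\in L^1(\Hd),
\end{cases}
\end{equation}
where $\Hd$ is the hyperbolic space of dimension $d\geq2$ and curvature $-1$.
In the Euclidean space, the mass of $u_0$ determines the asymptotic profile in
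$L^1$. In $\Hd$ the profile also records the directions in which the mass
escapes.

Vázquez~\cite{Vazquez} proved that radial solutions converge in $L^1$ to a
multiple of the heat kernel, described the kernel by a one-dimensional Gaussian
travelling at speed $d-1$, and showed in $\mathbb{H}^3$ that the convergence can
fail without radial symmetry. Anker, Papageorgiou and Zhang~\cite{APZ} extended
the convergence and the counterexample to symmetric spaces of non-compact type.
They also computed the limit of the quotient of two heat kernels with different
poles, which in $\Hd$ is the Poisson kernel. Papageorgiou~\cite{Papageorgiou}
then found the profile of non-radial solutions, in which the mass is replaced
by a function $\Phi$ of the direction, and proved convergence for data in an
exponentially weighted $L^1$ space.

The closest work to ours is that of Cañizo, Gárriz and Marín~\cite{CGM}. Their
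main theorem gives convergence for nonnegative integrable data with
$\Phi\in L^1(\Sd)$, and the rate $t^{-1/2}$ under
condition~\eqref{eq:growth} below. Their proof, the only one we know of, uses
the entropy relative to a time-dependent equilibrium, logarithmic Sobolev
inequalities, and estimates for the angular Laplacian of $u$ drawn from sharp
pointwise bounds on the kernel. The limit is then identified by means of the
kernel asymptotics in~\cite{APZ,Papageorgiou}.

Rates for the radial problem also appear in the probabilistic literature.
Shiozawa~\cite{Shiozawa} obtained the rate $t^{-1/2}$ for the distribution
function of the radial part of hyperbolic Brownian motion. Kusuoka and
Shiozawa~\cite{KS} obtained it in total variation for a class of
one-dimensional diffusions by the Malliavin--Stein method, with an application
to the same process. Our Lemma~\ref{lem:duhamel} is an estimate of this kind.

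Here we prove the main theorem of~\cite{CGM}, in a stronger form, without using
any of these results. Besides calculus and the law of cosines, we need only the
qualitative properties of the heat kernel listed in Section~\ref{sect:kernel}.

\subsection{Polar coordinates in the hyperbolic space}

Throughout the paper,
\[
n:=d-1\geq1,\qquad S:=|\Sd|,\qquad \|\cdot\|_1:=\|\cdot\|_{L^1(\Hd)}.
\]
We fix a pole $\mathcal O$ and write $x=(r_x,\theta_x)$, with $r_x\geq 0$ and
$\theta_x\in\Sd$. The volume form is $\mathrm d\mu=\sinh^n r\dd r\dd\theta$, and
the Laplacian acts on radial functions as $\partial_r^2+n\coth r\,\partial_r$.
The distance $\lambda(x,y)$ between two points satisfies
\begin{equation}\label{eq:cosines}
\cosh\lambda(x,y)=\cosh r_x\cosh r_y
-\sinh r_x\sinh r_y\,\langle\theta_x,\theta_y\rangle .
\end{equation}
The Poisson kernel and the function $\Phi$ are
\[
\varphi(y,\theta):=\bigl[\cosh r_y-\sinh r_y\,
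\langle\theta,\theta_y\rangle\bigr]^{-n},
\qquad
\Phi(\theta):=\int_{\Hd}u_0(y)\,\varphi(y,\theta)\dd\mu(y).
\]
A function on $\Sd$ is regarded as a function of $x\in\Hd$ by evaluating it at
$\theta_x$.

\subsection{The heat kernel and its Gaussian profile}\label{sect:kernel}

Let $P^y(t,x)=G_d(t,\lambda(x,y))$ be the heat kernel with pole $y$, and let
$P=P^{\mathcal O}$. The solution of~\eqref{eq:heat} is
\[
u(t,x)=\int_{\Hd}u_0(y)\,P^y(t,x)\dd\mu(y).
\]
We use the following classical facts; see~\cite[Section 5.7]{Davies} and the
explicit formulas in~\cite{GN}.
\begin{itemize}
\item[(K1)] For $t>0$, $P$ is a smooth positive solution of the heat equation
with mass one, and $P(t)\dd\mu$ converges weakly to $\delta_{\mathcal O}$ as
$t\to0$.
\item[(K2)] As $r\to\infty$, the functions $G_d$, $\partial_rG_d$ and
$\partial_tG_d$ decay faster than any exponential, locally uniformly in
$t\in(0,\infty)$.
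\item[(K3)] $\partial_rG_d\leq0$.
\end{itemize}
Property (K2) serves only to differentiate under the integral sign and to
integrate by parts. Property (K3) follows, for instance, from positivity and
Millson's identity $\partial_rG_d=-2\pi e^{dt}\sinh r\,G_{d+2}$.

The fundamental solution of $\partial_t g=\partial_r^2g-n\,\partial_rg$ on the
real line is
\[
g(t,r):=\frac{1}{\sqrt{4\pi t}}\,e^{-\frac{(r-nt)^2}{4t}}.
\]
We define the Gaussian profile with pole $y$ by
\begin{equation}\label{eq:Q}
Q^y(t,x):=\frac{2^n}{S}\,e^{-n\lambda(x,y)}\,g(t,\lambda(x,y)),
\qquad Q:=Q^{\mathcal O}.
\end{equation}
Since $(r-nt)^2+4nrt=(r+nt)^2$, this is exactly the profile in~\cite{CGM}:
\[
Q(t,x)=C_d\,\Gamma(t,r_x+nt),\qquad
C_d=\frac{2^{d-2}}{\sqrt\pi\,S},\qquad
\Gamma(t,r)=\frac{1}{\sqrt t}\,e^{-\frac{r^2}{4t}}.
\]
Its mass is at most one, because
\begin{equation}\label{eq:Qdensity}
S\sinh^n r\;Q(t,x)=(1-e^{-2r})^n\,g(t,r),\qquad r=r_x.
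\end{equation}

\subsection{Introduction to the method}

The proof consists in justifying the chain
\[
P^y\ \approx\ Q^y\ \approx\ \varphi(y,\cdot)\,Q\ \approx\ \varphi(y,\cdot)\,P
\qquad\text{in }L^1(\Hd).
\]
The first and third steps are the same one-dimensional estimate. The radial
equation has drift $n\coth r$, while $g$ has drift $n$. We show that the mean of
the difference is nonincreasing and integrable in time, and insert this in
Duhamel's formula. The comparison with a constant drift is already present
in~\cite{Vazquez,KS}, the integrability in time of the error is exploited
in~\cite{KS}, and Duhamel's formula is a standard way to perturb a drift.

The middle step is the only one in which the angle matters. The functions $Q^y$
and $\varphi(y,\cdot)Q$ have the same mass. As in Scheffé's lemma, it is then
enough to bound their difference from one side, and such a bound follows from
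the triangle inequality, in the form used to construct Busemann functions. We
therefore never have to estimate how fast the angular diffusion dies out.

\subsection{Main result}

The rate in~\cite{CGM} is obtained for $u_0\geq0$ such that
\begin{equation}\label{eq:growth}
K:=\sup_{\theta\in\Sd}\int_C^\infty u_0(r,\theta)\sinh^{n+\varepsilon}r\dd r
<\infty\qquad\text{for some }C,\varepsilon>0,
\end{equation}
and its constant is expressed through the initial entropy. In the original
variables this entropy is
\begin{equation}\label{eq:entropy}
H(u_0):=\int_{\Hd}u_0\ln\frac{u_0}{U}\dd\mu\in[0,\infty],
\qquad U(r,\theta):=\frac{\mathcal N(\theta)}{Z}\,e^{-\frac{(r+n)^2}{4}},
\end{equation}
where $\mathcal N(\theta)=\int_0^\infty u_0(r,\theta)\sinh^n r\dd r$ and
$Z=\int_0^\infty e^{-(r+n)^2/4}\sinh^n r\dd r$. The integrand is taken to be zero
where $u_0=0$. We also set
\[
\M:=\|u_0\|_1,\qquad \M_1:=\int_{\Hd}(3+r_y)\,|u_0(y)|\dd\mu(y).
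\]

\begin{thm}[$L^1$ initial data]\label{thm:main}
Let $d\geq2$ and $u_0\in L^1(\Hd)$, and let $F$ be either the heat kernel $P$ or
the Gaussian profile $Q$. Then $\Phi\in L^1(\Sd)$ and, for every $t>0$,
\begin{equation}\label{eq:main}
\|u(t)-\Phi\,F(t)\|_1\leq
2\int_{\Hd}|u_0(y)|\,\min\Bigl\{1,\frac{3+r_y}{\sqrt t}\Bigr\}\dd\mu(y).
\end{equation}
In particular:
\begin{itemize}
\item[(a)] $\|u(t)-\Phi\,F(t)\|_1\to0$ as $t\to\infty$.
\item[(b)] $\|u(t)-\Phi\,F(t)\|_1\leq2\M_1\,t^{-1/2}$ for all $t>0$, and $\M_1$
is finite if $u_0\geq0$ satisfies~\eqref{eq:growth}.
\item[(c)] If $u_0\geq0$, then for all $t>0$
\[
\|u(t)-\Phi\,F(t)\|_1\leq6\sqrt{\M}\,\sqrt{H^*(u_0)}\;t^{-1/2},
\qquad H^*(u_0):=H(u_0)+c_d\,\M,
\]
where $c_d>0$ depends only on $d$.
\end{itemize}
\end{thm}

This contains the main result of Cañizo, Gárriz and
Marín~\cite[Theorem 1.5]{CGM}, for both profiles and with the dependence on the
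entropy. (There $H^*(u_0)$ is an unspecified quantity, larger than $H(u_0)$ and
finite when $H(u_0)$ is.) Their assumption $\Phi\in L^1(\Sd)$ turns out to be
automatic, and a finite first moment can replace both~\eqref{eq:growth} and the
finiteness of the entropy.

\subsection{Organisation of the article}

Section~\ref{sect:radial} compares $P$ with $Q$. Section~\ref{sect:general}
compares $Q^y$ with $\varphi(y,\cdot)Q$ and proves Theorem~\ref{thm:main}. The
Appendix, which is not needed for the proof, shows that the exponent $1/2$
cannot be improved.

\section{Convergence of the heat kernel via Duhamel's formula}\label{sect:radial}

Let $f(t,r):=S\sinh^n r\;G_d(t,r)$ for $r>0$, extended by zero to $r\leq 0$. By
(K1), $f(t,\cdot)$ is a probability density, and
$\partial_tf=S\,\partial_r(\sinh^n r\;\partial_rG_d)$ for $r>0$.

Let $\psi(s,r)$ be smooth on $[0,t]\times[0,\infty)$, with $\psi$, $\psi_s$,
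$\psi_r$ and $\psi_{rr}$ bounded. Two integrations by parts give, for $0<s<t$,
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm ds}\int_0^\infty\psi\,f\dd r
=\int_0^\infty\bigl(\psi_s+\psi_{rr}+n\coth r\;\psi_r\bigr)f\dd r .
\end{equation}
Indeed, the boundary term $S\sinh^n r\,(\psi\,\partial_rG_d-\psi_r\,G_d)$
vanishes at $r=0$ because $n\geq1$, and at infinity by (K2). Moreover,
$\int_0^\infty\psi f\dd r\to\psi(0,0)$ as $s\to0$, by (K1).

\subsection{The excess drift}

We define the excess drift and its mean by
\[
a(r):=n(\coth r-1)=\frac{2n}{e^{2r}-1},\qquad
m(s):=\int_0^\infty a(r)f(s,r)\dd r .
\]

\begin{lem}\label{lem:drift}
The function $m$ is nonincreasing, and $\int_0^\infty m(s)\dd s\leq\ln4$.
\end{lem}

\begin{proof}
Since $a$ decreases to zero, Tonelli's theorem gives
\[
m(s)=\int_0^\infty|a'(R)|\Bigl(\int_0^Rf(s,r)\dd r\Bigr)\mathrm dR .
\]
The inner integral has time derivative $S\sinh^nR\;\partial_rG_d(s,R)$, which is
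nonpositive by (K3). Hence $m$ is nonincreasing.

Now let $w(r):=2\ln(1+e^{-r})$. This function is positive and convex, and
$\sinh r\;w'=e^{-r}-1$. Differentiating this identity we get
$w''+\coth r\;w'=1-\coth r$, and therefore
\[
w''+n\coth r\;w'\leq n\,(w''+\coth r\;w')=-a .
\]
Taking $\psi=w$ in~\eqref{eq:weak} and integrating in time, we obtain for every
$t>0$
\[
\int_0^tm(s)\dd s\leq w(0)-\int_0^\infty w(r)f(t,r)\dd r\leq\ln4 .\qedhere
\]
\end{proof}

\subsection{Comparison with the Gaussian profile}

\begin{lem}\label{lem:duhamel}
For every $t>0$ we have $\|f(t)-g(t)\|_{L^1(\R)}\leq2\,t^{-1/2}$.
\end{lem}

\begin{proof}
Take $\zeta\in C_c^\infty(\R)$ with $|\zeta|\leq1$, and define
\[
\psi(s,r):=\int_\R\zeta(z)\,g(t-s,z-r)\dd z\quad\text{for }0\leq s<t,
\qquad\psi(t,\cdot):=\zeta .
\]
This function is smooth with bounded derivatives, and it satisfies
\[
\psi_s+\psi_{rr}+n\psi_r=0,\qquad
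|\psi_r(s,r)|\leq\|\partial_rg(t-s)\|_{L^1(\R)}
=\frac{1}{\sqrt{\pi(t-s)}}=:k(s).
\]
As $\psi(0,0)=\int_\R\zeta\,g(t)\dd r$, integrating~\eqref{eq:weak} over $(0,t)$
gives
\[
\int_\R\zeta\,\bigl(f(t)-g(t)\bigr)\dd r
=\int_0^t\!\!\int_0^\infty a\,\psi_r\,f\dd r\dd s\leq\int_0^tm(s)\,k(s)\dd s .
\]
Since $m$ is nonincreasing and $k$ is increasing, we have
$(m(s)-m(s'))(k(s)-k(s'))\leq0$. Integration over $(0,t)^2$ yields Chebyshev's
inequality, so that, by Lemma~\ref{lem:drift},
\[
\int_0^tm\,k\dd s\leq\frac1t\int_0^tm\dd s\int_0^tk\dd s
\leq\frac{2\ln4}{\sqrt{\pi t}}\leq\frac{2}{\sqrt t}.
\]
It remains to take the supremum over $\zeta$.
\end{proof}

\begin{prp}\label{prp:radial}
For every $t>0$ and $y\in\Hd$ we have $\|P^y(t)-Q^y(t)\|_1\leq3\,t^{-1/2}$.
\end{prp}

\begin{proof}
Applying an isometry, we may assume that $y=\mathcal O$. The factor
$\kappa(r):=(1-e^{-2r})^n$ in~\eqref{eq:Qdensity} satisfies $0\leq\kappa\leq1$
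and $1-\kappa\leq ne^{-2r}\leq a/2$. Writing
$f-\kappa g=\kappa(f-g)+(1-\kappa)f$, we get
\[
\|P(t)-Q(t)\|_1=\int_0^\infty|f-\kappa g|\dd r
\leq\frac{2}{\sqrt t}+\min\Bigl\{1,\frac{m(t)}{2}\Bigr\}.
\]
Lemma~\ref{lem:drift} gives $t\,m(t)\leq\ln4\leq2$, so the last term is at most
$\min\{1,1/t\}\leq t^{-1/2}$.
\end{proof}

\section{Convergence of non-symmetric solutions}\label{sect:general}

\subsection{Moving the pole}

We need two classical properties of the Poisson kernel, whose proofs we include.

\begin{lem}\label{lem:poisson}
Let $y\in\Hd$. Then
\begin{equation}\label{eq:mean}
\frac1S\int_{\Sd}\varphi(y,\theta)\dd\theta=1,
\end{equation}
and, for every $x\neq\mathcal O$,
\begin{equation}\label{eq:busemann}
e^{-n\lambda(x,y)}\leq\varphi(y,\theta_x)\,e^{-nr_x}.
\end{equation}
\end{lem}

\begin{proof}
Let $\vartheta\in[0,\pi]$ be the angle between $\theta$ and $\theta_y$. Then
$\varphi(y,\theta)=A^{-n}$, where
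\[
A=\cosh r_y-\sinh r_y\cos\vartheta
=e^{-r_y}\cos^2(\vartheta/2)+e^{r_y}\sin^2(\vartheta/2).
\]
The substitution $\tan(\omega/2)=e^{r_y}\tan(\vartheta/2)$ gives
$\sin\omega=A^{-1}\sin\vartheta$ and $\mathrm d\omega=A^{-1}\dd\vartheta$. Hence
$\int_0^\pi A^{-n}\sin^{n-1}\vartheta\dd\vartheta
=\int_0^\pi\sin^{n-1}\omega\dd\omega$, which is~\eqref{eq:mean}.

Next take $\theta=\theta_x$, and let $x_R=(R,\theta_x)$ with $R>r_x$. By the
triangle inequality,
\[
\lambda(x_R,y)-R\leq\lambda(x,y)-r_x .
\]
By~\eqref{eq:cosines}, the left-hand side tends to $\ln A$ as $R\to\infty$. Thus
$e^{\lambda(x,y)}\geq A\,e^{r_x}$, which is~\eqref{eq:busemann}.
\end{proof}

An immediate consequence of~\eqref{eq:mean} is that
\begin{equation}\label{eq:isometry}
\|\varphi(y,\cdot)\,h\|_1=\|h\|_1\qquad\text{for every radial }h\in L^1(\Hd).
\end{equation}

\begin{prp}\label{prp:pole}
For every $t>0$ and $y\in\Hd$,
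\[
\|Q^y(t)-\varphi(y,\cdot)\,Q(t)\|_1\leq\frac{2\,r_y}{\sqrt{\pi t}}.
\]
\end{prp}

\begin{proof}
We fix $t$ and drop it from the notation. Let
$g^*(r):=\max_{|z-r|\leq r_y}g(z)\geq g(r)$. The graph of $g^*$ is obtained by
cutting that of $g$ at its maximum and inserting a horizontal segment of length
$2r_y$. Therefore
\[
\int_\R(g^*-g)\dd r=2r_y\max g=\frac{r_y}{\sqrt{\pi t}}.
\]
Since $|\lambda(x,y)-r_x|\leq r_y$, we have $g(\lambda(x,y))\leq g^*(r_x)$.
Together with~\eqref{eq:Q} and~\eqref{eq:busemann}, this gives
\[
Q^y(x)-\varphi(y,\theta_x)\,Q(x)
\leq\frac{2^n}{S}\,\varphi(y,\theta_x)\,e^{-nr_x}\,(g^*-g)(r_x).
\]
The left-hand side has integral zero, by~\eqref{eq:isometry} and
$\|Q^y\|_1=\|Q\|_1$. Its $L^1$ norm is thus twice the integral of its positive
part. The right-hand side is nonnegative, so~\eqref{eq:mean} and
$2^ne^{-nr}\sinh^n r\leq1$ yield
\[
\|Q^y-\varphi(y,\cdot)\,Q\|_1\leq2\int_0^\infty(g^*-g)\dd r
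\leq\frac{2\,r_y}{\sqrt{\pi t}}.\qedhere
\]
\end{proof}

\subsection{Convergence with rates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prp:radial} and~\ref{prp:pole}, together
with~\eqref{eq:isometry}, give
\[
\|P^y(t)-\varphi(y,\cdot)\,Q(t)\|_1\leq\frac{3+2r_y}{\sqrt t},
\qquad
\bigl\|\varphi(y,\cdot)\bigl(Q(t)-P(t)\bigr)\bigr\|_1\leq\frac{3}{\sqrt t}.
\]
Moreover, $P^y(t)$ and $\varphi(y,\cdot)F(t)$ have norm at most one. Hence, for
both choices of $F$,
\begin{equation}\label{eq:kernel}
\|P^y(t)-\varphi(y,\cdot)\,F(t)\|_1
\leq2\min\Bigl\{1,\frac{3+r_y}{\sqrt t}\Bigr\}.
\end{equation}
By~\eqref{eq:mean} and Tonelli's theorem, the integral defining $\Phi(\theta)$
converges absolutely for almost every $\theta$, and
$\|\Phi\|_{L^1(\Sd)}\leq S\M$. For almost every $x$ we may then write
\[
u(t,x)-\Phi(\theta_x)F(t,x)
=\int_{\Hd}u_0(y)\bigl[P^y(t,x)-\varphi(y,\theta_x)F(t,x)\bigr]\dd\mu(y).
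\]
Taking the $L^1$ norm in $x$ and using~\eqref{eq:kernel} proves~\eqref{eq:main}.

Part (a) follows by dominated convergence. The inequality in (b) is immediate
from~\eqref{eq:main}, and under condition~\eqref{eq:growth}
\[
\M_1\leq(3+C)\,\M+S\,K\,\sup_{r\geq C}\frac{r}{\sinh^\varepsilon r}<\infty .
\]

For (c), we apply Young's inequality $\alpha\beta\leq\alpha\ln\alpha+e^\beta$
with $\alpha=u_0/U$ and $\beta=(3+r)^2/8$, where $U$ is given
by~\eqref{eq:entropy}. Note that $u_0=0$ almost everywhere on $\{U=0\}$.
Multiplying by $U$, integrating, and using $\int_{\Sd}\mathcal N\dd\theta=\M$, we
find
\[
\frac18\int_{\Hd}(3+r)^2\,u_0\dd\mu\leq H(u_0)+c_d\,\M,
\qquad
c_d:=\frac1Z\int_0^\infty e^{\frac{(3+r)^2}{8}-\frac{(r+n)^2}{4}}
\sinh^n r\dd r<\infty .
\]
By the Cauchy--Schwarz inequality, $\M_1^2\leq8\,\M\,H^*(u_0)$. Since
$2\sqrt8<6$, part (c) follows from the inequality in (b).
\end{proof}

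\begin{rem}\label{rem:radial}
If $u_0\geq0$ is radial, then $\Phi\equiv\M$, by~\eqref{eq:mean} and the symmetry
of $\varphi$ in $\theta$ and $\theta_y$. So Theorem~\ref{thm:main} also gives the
$L^1$ rate for radial data in~\cite[Theorem 1.3]{CGM}. That separate statement
includes a bound of order $t^{-2}e^{-n^2t/4}$ for $u(t)-\M P(t)$ in $L^\infty$,
which we do not claim and which fails in general. Indeed, for $d=3$ we have
$G_3(t,r)=(4\pi t)^{-3/2}\frac{r}{\sinh r}\,e^{-t-r^2/(4t)}$, and so
\[
\M\,G_3(t,0)-u(t,\mathcal O)\geq\frac{e^{-t}}{(4\pi t)^{3/2}}
\int_{\mathbb H^3}u_0(y)\Bigl(1-\frac{r_y}{\sinh r_y}\Bigr)\dd\mu(y).
\]
The profile in $L^\infty$ is a different one; see~\cite{Papageorgiou}.
\end{rem}

\appendix

\section{Appendix: optimality of the rate}

Fix $T>0$ and take $u_0=P(T)$, which satisfies~\eqref{eq:growth} by (K2). Then
$u(t)=P(t+T)$, and $\Phi\equiv1$ by Remark~\ref{rem:radial}. For both choices of
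$F$, Lemma~\ref{lem:duhamel} and Proposition~\ref{prp:radial} give
\[
\|u(t)-F(t)\|_1\geq\|f(t+T)-f(t)\|_{L^1(\R)}-\frac{3}{\sqrt t}
\geq\|g(t+T)-g(t)\|_{L^1(\R)}-\frac{7}{\sqrt t}.
\]
Comparing the masses of the two Gaussians on $(nt,\infty)$, we obtain
\[
\|g(t+T)-g(t)\|_{L^1(\R)}\geq2\int_{nt}^{n(t+T)}g(t+T,r)\dd r
\sim\frac{nT}{\sqrt{\pi t}}\qquad\text{as }t\to\infty .
\]
Hence $\liminf_{t\to\infty}\sqrt t\,\|u(t)-\Phi\,F(t)\|_1>0$ whenever
$nT>7\sqrt\pi$.

\end{document}
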